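\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathbf i}
\newcommand{\xx}{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Classification of Dupin Cyclidic Systems\\ by a Distance Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the M\"obius classification of non-spherical Dupin cyclidic systems and their singularities, due to Menjanahary, Hoxhaj and Krasauskas.
It rests on a formula for the distance between two points of a system in terms of its Lam\'e coefficients.
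The formula reduces the system to three symmetric $2\times2$ matrices with zero sum, from which the spheres of symmetry and the singular curves are read off.
\end{abstract}

{\em Keywords:} {\small Dupin cyclide, triply orthogonal system, focal bicircular quartics}

\section{Introduction}

A \emph{Dupin cyclidic (DC) system} is a coordinate system in $\R^3$ whose coordinate lines are circles or straight lines crossing at right angles.
Its coordinate boxes, the DC cubes, are the cells of the cyclidic nets of \cite{BH}.
To model with such a cube one has to know where the system is singular.

Menjanahary, Hoxhaj and Krasauskas \cite[Theorems~7.2 and 7.4]{MHK} divided the non-spherical DC systems into three types (O), (A), (B), and found the singular curves of each.
They build a general cube from quaternionic control points using Miquel's theorem, compare three discriminants depending on five parameters, and then treat the types by separate symbolic computations.
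The control point construction is developed further in \cite{MK}.

We derive both theorems from one identity, the distance formula of Lemma~\ref{lem:distance}.
After it, the classification needs only a dimension count and $2\times2$ matrices, and one set of equations gives the singular curves of all types, including the degenerate ones.
No result of \cite{MHK} is used, and every computation can be done by hand.

Several ideas come from earlier work.
Darboux \cite{Darboux} computed the metrics of DC systems; see \cite{SS} for a modern account.
Our three matrices with zero sum should be seen as a version of his description, and the solutions in Lemma~\ref{lem:laplace} correspond to his solutions of the Euler--Poisson--Darboux system \cite[Section~2.3]{SS}.
Closest to our approach is Szewieczek \cite{Sz}, who showed by Lie sphere geometry that the cyclides of one family are parallel surfaces in a space form.
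Her three kinds of space form match the three kinds of sphere of symmetry below.
Our space $V^3$ imitates the classical description of a single Dupin cyclide by a splitting $\R^{2,1}\oplus\R^{2,1}$ \cite{Pinkall}.
None of these results is assumed. We do not know an earlier source for the distance formula.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:DC} proves the distance formula.
Spheres of symmetry and singular curves are found in Section~\ref{sec:nonsph}.
The classification results, Theorems~\ref{th:main} and \ref{th:main2}, are stated and proved in Section~\ref{sec:class}.
Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Spheres and M\"obius transformations}

We identify $\R^3$ with the imaginary quaternions, and write $\xx=(x,y,z)$ and $r=|\xx|$.
An \emph{M-sphere} is a sphere or a plane, and an \emph{M-circle} is a circle or a line.

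Let $\R^{4,1}=\R\times\R^3\times\R$ carry the quadratic form $(a,v,b)\mapsto|v|^2-ab$.
The points of $\R^3\cup\{\infty\}$ are its null lines, spanned by $(1,\xx,r^2)$ and $(0,0,1)$.
M\"obius transformations are the maps induced by its isometries. In quaternionic terms they are fractional linear.

A vector $n\in\R^{4,1}$ is identified with the function $\ip{n}{(1,\xx,r^2)}$ of $\xx$. Then
\[
n=ar^2+v\cdot\xx+b\quad\text{has}\quad\ip nn=|v|^2-4ab .
\]
A nonzero $n$, taken up to a factor, is an M-sphere if $\ip nn>0$, a \emph{zero sphere} (a point) if $\ip nn=0$, and an \emph{imaginary sphere} if $\ip nn<0$.
When $\ip nn\neq0$, the reflection in $n$ is the inversion in this sphere.

Two standard facts will be used.
First, in $\R^{4,1}$ two orthogonal nonzero vectors with non-positive squares are proportional.
Second, by \emph{Witt's theorem} \cite[Chapter~III]{Artin}, two linearly independent lists of vectors with the same Gram matrix in a non-degenerate quadratic space are related by an isometry of that space.

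\subsection{Quadratic polynomials}

Let $V$ be the space of real polynomials $\phi(\tau)=a\tau^2+b\tau+c$ with the form $\ip\phi\phi=b^2-4ac$, of signature $(2,1)$.
For $\nu_s(\tau)=-\frac12(\tau-s)^2$ we have
\begin{equation}\label{eq:nu}
\ip{\phi}{\nu_s}=\phi(s),\qquad \ip{\nu_s}{\nu_{s'}}=-\tfrac12(s-s')^2 .
\end{equation}
Put $\nu_\infty=-\frac12$ and $\phi(\infty)=\ip{\phi}{\nu_\infty}$.
The null lines of $V$ are the lines $\R\nu_s$, $s\in\R P^1$, and an isometry of $V$ permutes them by a projective transformation of $s$.
The orthogonal sum of three copies of $V$ is denoted by $V^3$, and its elements by $\phi=(\phi_1,\phi_2,\phi_3)$.

\subsection{Bicircular quartics}
\label{sec:bq}

Consider three curves on the coordinate planes,
\begin{equation}\label{eq:bq}
\begin{aligned}
\mathcal B_1&:\ z=0,\quad \lambda r^4-2Kx^2+2My^2+\delta=0,\\
\mathcal B_2&:\ y=0,\quad \lambda r^4-2Mz^2+2Nx^2+\delta=0,\\
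\mathcal B_3&:\ x=0,\quad \lambda r^4-2Ny^2+2Kz^2+\delta=0.
\end{aligned}
\end{equation}
They are \emph{focal} if $KM+MN+NK+\lambda\delta=0$. This condition can also be written as
\begin{equation}\label{eq:focal}
(K+M)(M+N)=M^2-\lambda\delta,
\end{equation}
or as \eqref{eq:focal} with $K,M,N$ permuted.
For $\lambda=1$ and $\delta=\pm1$ these are the focal bicircular quartics of \cite[Section~2.4]{MHK}.

Let $\lambda=1$. If $\delta=-1$, each ray from the origin in the plane of $\mathcal B_i$ meets it once, so the curve is one oval.
If $\delta=1$, the polar equation of $\mathcal B_1$ is
\[
(r-1/r)^2=2(K-1)\cos^2\varphi-2(M+1)\sin^2\varphi .
\]
So for $|K|,|M|>1$ the curve is empty when $(K,M)$ has signs $(-,+)$, and has two ovals otherwise.
The same rule applies to $\mathcal B_2$ with $(M,N)$ and to $\mathcal B_3$ with $(N,K)$.

\section{Dupin cyclidic systems}
\label{sec:DC}

We write $p=(s,t,u)=(s_1,s_2,s_3)$ and $\partial_i=\partial/\partial s_i$. The notions in the next definition are those of \cite{MHK}.

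\begin{definition}
A \emph{DC system} is a rational map $F=UW^{-1}$ from $(\R P^1)^3$ to $\R^3\cup\{\infty\}$, with $U,W\in\HH[s,t,u]$ of degree at most one in each variable, whose partial derivatives are mutually orthogonal and whose Jacobian is not identically zero.
It is defined wherever $(U,W)\neq(0,0)$, and its \emph{singular locus} $\sing F$ is its set of critical values.
Its \emph{$i$-th family} consists of the surfaces $s_i=\mathrm{const}$.
The system is \emph{spherical} if all surfaces of some family lie on M-spheres.
Two systems are \emph{M\"obius equivalent} if they differ by a M\"obius transformation, projective changes of the single variables, and a permutation of the variables.
\end{definition}

Lift $F$ to the null vector
\[
X=(|W|^2,\,U\overline W,\,|U|^2)=|W|^2\,(1,F,|F|^2),
\]
which has degree at most two in each variable.
On a small box $\Omega\subset\R^3$ of regular points,
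\begin{equation}\label{eq:metric}
\ip{dX}{dX}=|W|^4|dF|^2=H_1^2\,ds^2+H_2^2\,dt^2+H_3^2\,du^2
\end{equation}
with positive analytic \emph{Lam\'e coefficients} $H_i$.
We have $0=\partial_1^3\ip XX=6\ip{X_s}{X_{ss}}=3\,\partial_1H_1^2$, and likewise for $t$ and $u$. Hence
\[
H_i\ \text{ does not depend on }\ s_i .
\]
We also recall Dupin's theorem: any map $Y$ with mutually orthogonal partial derivatives satisfies
\begin{equation}\label{eq:dupin}
\ip{Y_{st}}{Y_u}=\ip{Y_{tu}}{Y_s}=\ip{Y_{us}}{Y_t}=0 .
\end{equation}
Indeed, differentiating the orthogonality relations shows that any two of these three numbers have sum zero.

\begin{lemma}\label{lem:laplace}
Put $D_{ij}f=H_j^{-1}\partial_j(f/H_i)$. The linear equations
\begin{equation}\label{eq:laplace}
\partial_iD_{ij}f=0,\qquad i\neq j,
\end{equation}
hold for $f=X$, and for $f=H_k\,\phi(s_k)$ with any index $k$ and any $\phi\in V$.
\end{lemma}

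\begin{proof}
By symmetry, take $(i,j)=(1,2)$.
The null vector $Y=X/H_1$ is quadratic in $s$ and has orthogonal partial derivatives of lengths $1$, $H_2/H_1$, $H_3/H_1$.
As $\ip{Y}{Y_{ss}}=-1$, the vectors $Y,Y_s,Y_{ss}$ span a non-degenerate $3$-space $C$.
It is the span of the lifted $s$-line, so it does not depend on $s$.

The vector $Y_t$ is orthogonal to $Y$ and $Y_s$, and $\ip{Y_t}{Y_{ss}}=-\frac12\partial_2\ip{Y_s}{Y_s}=0$.
The same holds for $Y_u$, so $Y_t,Y_u$ is an orthogonal basis of $C^\perp$.
Since $C^\perp$ is independent of $s$, it contains $Y_{st}$, which is then parallel to $Y_t$ by \eqref{eq:dupin}.
Thus the unit vector $H_1Y_t/H_2$ is independent of $s$, and so is $S=Y_t/H_2=D_{12}X$.
In the same way $T=Y_u/H_3$ is independent of $s$.

Next,
\[
\frac{H_3}{H_1}\,\partial_2\frac{H_3}{H_1}=\ip{Y_{tu}}{Y_u}=H_2H_3\ip{S_u}{T}.
\]
Therefore $D_{12}$ sends $H_1\phi(s)$, $H_2\phi(t)$, $H_3\phi(u)$ to
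\[
0,\qquad \partial_2\big(\phi(t)/H_1\big),\qquad \phi(u)H_1\ip{S_u}{T},
\]
and none of these depends on $s$.
\end{proof}

Since $-2\ip{X(p)}{X(p')}=|W(p)|^2|W(p')|^2|F(p)-F(p')|^2$, the next lemma gives the distance between two points of the system.

\begin{lemma}[Distance formula]\label{lem:distance}
For $p,p'\in\Omega$,
\begin{equation}\label{eq:distance}
\ip{X(p)}{X(p')}=-\frac12\sum_{i=1}^3H_i(p)H_i(p')\,(s_i-s_i')^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $p'$, and let $f(p)$ be the difference of the two sides.
It vanishes on the three coordinate lines through $p'$, by Taylor's formula and $\ip{\partial_i^2X}{X}=-H_i^2$.
By Lemma~\ref{lem:laplace} it satisfies \eqref{eq:laplace}, which expresses each mixed derivative $\partial_i\partial_jf$ linearly through $f$ and its first derivatives.

Suppose $f\not\equiv0$, and let $g$ be the lowest nonzero homogeneous part of its Taylor series at $p'$.
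Comparing degrees gives $\partial_i\partial_jg=0$ for $i\ne j$, so $g$ has no mixed monomials.
But $g$ vanishes on the three lines, so $g=0$, a contradiction.
\end{proof}

\section{Non-spherical Dupin cyclidic systems}
\label{sec:nonsph}

Throughout this section $F$ is non-spherical.

\subsection{The null plane of a system}

Put
\[
Z(p)=(H_1\nu_s,\ H_2\nu_t,\ H_3\nu_u)\in V^3 .
\]
By \eqref{eq:nu}, the distance formula says that $\ip{X(p)}{X(p')}=\ip{Z(p)}{Z(p')}$.
The span of $Z(\Omega)$ is $L^\perp$, where
\[
L=\{\phi\in V^3:\ H_1\phi_1(s)+H_2\phi_2(t)+H_3\phi_3(u)=0\text{ on }\Omega\}.
\]
Call a $2$-dimensional subspace of $V^3$ a \emph{regular null plane} if the form vanishes on it and its three projections to $V$ are injective.

\begin{lemma}\label{lem:plane}
$L$ is a regular null plane, and $Z(p)\mapsto X(p)$ defines an isometry $L^\perp/L\cong\R^{4,1}$.
\end{lemma}

\begin{proof}
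Suppose that $0\ne\phi\in L$ and, say, $\phi_1=0$. Then $H_2/H_3$ is independent of $s$, so the two unit vectors
\[
H_jD_{j1}X=\big(X_s-(\partial_1\log H_j)X\big)/H_1,\qquad j=2,3,
\]
coincide. By Lemma~\ref{lem:laplace}, one is independent of $t$ and the other of $u$.
They are orthogonal to $X$, so the surface $s=\mathrm{const}$ lies on an M-sphere for an interval of values of $s$.
This means that $X(s,\cdot,\cdot)$ fails to span $\R^{4,1}$, which is an algebraic condition on $s$.
It therefore holds for all $s$, and $F$ is spherical. This contradiction shows that the projections are injective.

Fix $(s_0,t_0,u_0)\in\Omega$. If $\phi\in L$ has $\phi_2(t_0)=\phi_3(u_0)=0$, then $\phi_1=0$, and hence $\phi=0$. Thus $\dim L\le2$.

The vectors $X(p)$ span $\R^{4,1}$, because $F(\Omega)$ is open.
So a combination of them vanishes exactly when it is orthogonal to all of them, that is, when the same combination of the $Z(p)$ lies in $L$.
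This gives an isometry $L^\perp/(L\cap L^\perp)\cong\R^{4,1}$, and so
\[
9-\dim L-\dim(L\cap L^\perp)=5 .
\]
As $\dim L\le2$, it follows that $\dim L=2$ and $L\subset L^\perp$.
\end{proof}

From now on we identify $L^\perp/L$ with $\R^{4,1}$.
Choose a basis $\alpha,\beta$ of $L$. Let $P_i$ be the column $(\alpha_i,\beta_i)^\top$, and let $G_i$ be the Gram matrix of $\alpha_i,\beta_i$.
By Lemma~\ref{lem:plane}, the values of each $P_i$ span $\R^2$, and
\[
G_1+G_2+G_3=0 .
\]
The relation $H_1P_1(s)+H_2P_2(t)+H_3P_3(u)=0$ gives
\begin{equation}\label{eq:H}
(H_1,H_2,H_3)=\kappa\,\big(\det(P_2,P_3),\ \det(P_3,P_1),\ \det(P_1,P_2)\big).
\end{equation}
The $i$-th component shows that $\kappa$ is independent of $s_i$, so $\kappa$ is constant.
Thus \eqref{eq:metric} and $X=Z \bmod L$ are polynomial identities, and after homogenization they hold on all of $(\R P^1)^3$.

In particular, for generic $p$ the point $F(p)$ is given by the only line in $\R\nu_s\oplus\R\nu_t\oplus\R\nu_u$ orthogonal to $L$. So $L$ determines $F$, and we write $F=F_L$.
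If $g=(g_1,g_2,g_3)$ is a triple of isometries of $V$, and $\rho$ is the induced projective change of the variables, this description gives
\begin{equation}\label{eq:equiv}
F_{gL}\circ\rho=g\circ F_L .
\end{equation}

\subsection{Spheres of symmetry}

\begin{definition}
A sphere $n$, of any of the three kinds, is a \emph{sphere of symmetry} of the $i$-th family if $n$ lies in the span of every lifted $s_i$-line through a regular point.
\end{definition}

For an M-sphere this means that the $s_i$-lines cross it orthogonally, and for a zero sphere that they pass through it.

\begin{lemma}\label{lem:sym}
Each family has exactly one sphere of symmetry $n_i$.
The three spheres are mutually orthogonal, and at least two are M-spheres.
If $n_i$ is not a zero sphere, the inversion in it changes $F$ only by a projective transformation of $s_i$.
\end{lemma}

\begin{proof}
Let $\sigma_i\in V$ span the orthogonal complement of $\alpha_i,\beta_i$. Let $n_1,n_2,n_3\in L^\perp/L$ be the classes of
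\[
(\sigma_1,0,0),\qquad(0,\sigma_2,0),\qquad(0,0,\sigma_3).
\]
They are mutually orthogonal. Any two are linearly independent, because a nonzero element of $L$ has no zero component.
So at most one of them has a non-positive square.
If $\sigma_i$ is not null, the reflection in it fixes $L$, and \eqref{eq:equiv} gives the last claim.

By \eqref{eq:H} and $P_1(s)=\ip{P_1}{\nu_s}$, the vector $Z$ depends linearly on $\nu_s$ for fixed $t,u$.
Substituting $\sigma_1$ for $\nu_s$ turns it into $(H_1\sigma_1,0,0)$. Hence $n_1$ is a sphere of symmetry of the first family.

Conversely, such a sphere $n$ lies in the space $C$ from the proof of Lemma~\ref{lem:laplace}, so it is orthogonal to $Y_t$ and $Y_u$.
Then $\ip nX=H_1\psi(s)$ for some $\psi\in V$. This says that $n$ is represented by $(\psi,0,0)\in L^\perp$, so $\psi$ is a multiple of $\sigma_1$.
The other families are treated alike.
\end{proof}

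\begin{remark}
We have
\begin{equation}\label{eq:sigma}
\ip{X}{n_i}=H_i\,\sigma_i(s_i),
\end{equation}
and $\ip{n_i}{n_i}$ is the discriminant of $\sigma_i$.
So $n_i$ carries the members of the $i$-th family at the two real, double or complex roots of $\sigma_i$.
These are the spheres by which the types are distinguished in \cite{MHK}. A system may admit further inversions, which do not affect its type.
\end{remark}

\subsection{Singular curves}

Number the families so that $n_2,n_3$ are M-spheres, and scale them to be unit vectors.
Then $G_2$ and $G_3$ are indefinite, hence invertible. Consider the column of two vectors
\[
\theta=(0,\ -G_2^{-1}P_2,\ G_3^{-1}P_3).
\]
Its matrix of products with $\alpha,\beta$ is $-I+I=0$, so both vectors lie in $L^\perp$.
They are independent modulo $L$, since their first components vanish.
Thus $\theta$ is a basis of the plane $\{n_1,n_2,n_3\}^\perp\subset\R^{4,1}$, and its Gram matrix is
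\begin{equation}\label{eq:J}
J=G_2^{-1}+G_3^{-1}.
\end{equation}
Changing the basis of $L$ acts by
\begin{equation}\label{eq:R}
\theta\mapsto R\theta,\qquad G_j^{-1}\mapsto RG_j^{-1}R^\top,\qquad R\in GL_2(\R),
\end{equation}
so $\theta$ can be made any basis of this plane.

\begin{lemma}\label{lem:sing}
We have $\sing F=\Gamma_1\cup\Gamma_2\cup\Gamma_3$, where $\Gamma_i$ lies on the sphere $n_i$. With vectors read as functions,
\begin{align*}
\Gamma_3&:\ n_3=0,\quad n_2^2+\theta^\top G_2\,\theta=0,\\
\Gamma_2&:\ n_2=0,\quad n_3^2+\theta^\top G_3\,\theta=0,
\intertext{and, if $n_1$ is an M-sphere,}
\Gamma_1&:\ n_1=0,\quad n_2^2+\theta^\top J^{-1}G_2^{-1}J^{-1}\theta=0 .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:metric}, $\sing F$ is the union of the sets $\Gamma_i=F(\{H_i=0\})$.
We claim that $\Gamma_i$ consists of the points having a representative $\phi\in L^\perp$ with $\phi_i=0$ and the other two components null.
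A point of $\Gamma_i$ has the representative $Z$.

Conversely, take for instance $0\neq\phi=(0,a\nu_t,b\nu_u)\in L^\perp$, so that $aP_2(t)+bP_3(u)=0$.
If $P_j$ vanishes somewhere, then $\sigma_j$ is null, and this happens for at most one $j$.
So we can choose $s$ such that the matrix $(P_1(s),P_2(t),P_3(u))$ has rank two.
Its kernel contains $(0,a,b)$ and is spanned by $(H_1,H_2,H_3)$.
Hence $H_1=0$ and $Z(s,t,u)$ is a nonzero multiple of $\phi$, which proves the claim.

A point has a representative with $\phi_i=0$ exactly when it lies on $n_i$, and this representative is unique up to a factor.
As $\phi$ is null, it is enough to require that one of the other components be null.
Put $\eta_j=\ip{P_j}{\phi_j}\in\R^2$. Then $\eta_1+\eta_2+\eta_3=0$, and
\[
\ip\theta\phi=G_3^{-1}\eta_3-G_2^{-1}\eta_2,\qquad
\ip{\phi_j}{\phi_j}=\ip{n_j}{\phi}^2+\eta_j^\top G_j^{-1}\eta_j\quad(j=2,3).
\]
For $\phi_3=0$, $\phi_2=0$, $\phi_1=0$, the column $\ip\theta\phi$ equals $-G_2^{-1}\eta_2$, $G_3^{-1}\eta_3$, $-J\eta_2$, respectively.
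Substituting into the last formula gives the three equations.
\end{proof}

\section{Classification of non-spherical systems}
\label{sec:class}

\begin{theorem}\label{th:main}
Every non-spherical DC system is M\"obius equivalent to one whose spheres of symmetry are the planes $y=0$, $z=0$, and exactly one of the following:
\begin{itemize}
\item[(O)] the zero sphere $\infty$, in which case the system is formed by the offsets of a Dupin cyclide;
\item[(A)] the plane $x=0$;
\item[(B)] the imaginary sphere $r^2+1=0$, in which case the singular locus is a pair of focal $2$-oval bicircular quartics.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sym} and Witt's theorem, we may assume that $n_2=y$, $n_3=z$, and that $n_1$ is as in the table below. We call this the \emph{canonical position}.
The cases exclude each other because the spheres of symmetry are unique.
We choose the basis $\theta$ as shown.
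\[
\begin{array}{c|c|c|c}
\text{type}&n_1&\theta^\top&J\\ \hline
\text{(O)}&1&(x,\ 1)&\diag(1,0)\\
\text{(A)}&x&(r^2,\ 1)&\left(\begin{smallmatrix}0&-2\\-2&0\end{smallmatrix}\right)\\
\text{(B)}&r^2+1&(x,\ (r^2-1)/2)&\diag(1,1)
\end{array}
\]
We may still apply \eqref{eq:R} with any $R$ such that $RJR^\top=J$.
Indeed, by Witt's theorem a M\"obius transformation fixing $y$ and $z$ then restores $\theta$, and with it the sphere $n_1$.

(O) Move the double root of $\sigma_1$ to $s=\infty$, so that $\sigma_1$ is constant.
By \eqref{eq:sigma}, $|W|^2$ is a constant multiple of $H_1$. So $F$ is polynomial in $s$, and $|F_s|$ is constant by \eqref{eq:metric}.
Hence $F=F(0,t,u)+s\,\mathbf n(t,u)$ with a normal field $\mathbf n$ of constant length, and the surfaces of the first family are offsets of each other.
A generic one is not spherical, and by \eqref{eq:dupin} its curvature lines are the coordinate M-circles. It is therefore a Dupin cyclide.

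(B) The set $\Gamma_1$ is empty, since $n_1$ has no real points.
With an orthogonal $R$ we reach
\[
G_2^{-1}=\diag(a,b),\qquad G_3^{-1}=\diag(1-a,1-b),\qquad a\ge b .
\]
Both matrices are indefinite, so $a>1$ and $b<0$. By Lemma~\ref{lem:sing} the singular curves are
\[
z=0,\ \ y^2+\frac{x^2}{a}+\frac{(r^2-1)^2}{4b}=0;\qquad
y=0,\ \ z^2+\frac{x^2}{1-a}+\frac{(r^2-1)^2}{4(1-b)}=0 .
\]
These are $\mathcal B_1$ and $\mathcal B_2$ with $\lambda=\delta=1$ and
\[
K=1-\frac{2b}a>1,\qquad M=2b-1<-1,\qquad N=\frac{2(1-b)}{1-a}-1<-1 .
\]
Each has two ovals by Section~\ref{sec:bq}. They are focal, because
\[
(K+M)(M+N)=\frac{2b(a-1)}{a}\cdot\frac{2a(b-1)}{a-1}=4b(b-1)=M^2-1 .\qedhere
\]
\end{proof}

To count parameters we need the converse of Lemma~\ref{lem:plane}.

\begin{lemma}\label{lem:exist}
Every regular null plane $L$ comes from a non-spherical DC system.
\end{lemma}

\begin{proof}
The space $L^\perp/L$ has signature $(4,1)$.
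Define $H_i$ by \eqref{eq:H} with $\kappa=1$, put $X=Z\bmod L$, and let $F$ be the point given by this null vector.
Formula \eqref{eq:distance} holds by \eqref{eq:nu}, and differentiating it gives $\ip{dX}{dX}=\sum H_i^2ds_i^2$.
So $F$ is triply orthogonal and generically regular.
The principal curvatures of a surface $s=\mathrm{const}$ differ by a nonzero multiple of $\partial_1\log|H_2/H_3|$, which is not identically zero by \eqref{eq:H}.
The same applies to $t$ and $u$, so no family is spherical.

It remains to write $F$ as a trilinear fraction.
Near a generic point choose a smooth quaternion $W$ such that $X=\pm|W|^2(1,F,|F|^2)$ and the rotation $v\mapsto WvW^{-1}$ takes the coordinate axes to the lines spanned by $F_s,F_t,F_u$.
Then $F_s=\pm H_1\overline W^{-1}\ii\,W^{-1}$, so $F_{ss}=-\overline\omega F_s-F_s\omega$ with $\omega=W_sW^{-1}$.
The frame has angular velocity $2\im\omega$, which is orthogonal to $F_s$ because $F_{st}\perp F_u$. Hence $\overline\omega F_s=F_s\omega$, and
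\begin{equation}\label{eq:ode}
F_{ss}W+2F_sW_s=0 .
\end{equation}
Fix $t$ and $u$. By \eqref{eq:distance} and Witt's theorem, the $s$-line is a M\"obius image of $s\mapsto H_1s\,\ii$. So it equals $U_0W_0^{-1}$ with $U_0,W_0$ linear in $s$.
Differentiating $U_0=FW_0$ twice shows that $W_0$ also solves \eqref{eq:ode}. Therefore $W=W_0c$ with a constant $c\in\HH$, and both $W$ and $U=FW$ are linear in $s$.
The same holds for $t$ and $u$.
\end{proof}

\begin{theorem}\label{th:main2}
The singular loci of non-spherical DC systems have the following canonical forms, with the dimension of each family in brackets:
\begin{itemize}
\item[(O)] a focal ellipse and hyperbola $(1)$, or two focal parabolas $(0)$;
\item[(A)] three focal $1$-oval bicircular quartics $(2)$, two focal $2$-oval bicircular quartics $(2)$, a focal ellipse and hyperbola $(1)$, or two intersecting lines $(1)$;
\item[(B)] two focal $2$-oval bicircular quartics $(2)$.
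\end{itemize}
Two systems of one type that have the same singular locus in canonical position are M\"obius equivalent.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{th:main}, which gives the curves of type (B), with parameters $a,b$.

\emph{Type} (O). We may use $R=\left(\begin{smallmatrix}1&h\\0&k\end{smallmatrix}\right)$, $k\ne0$, and exchange $y$ with $z$.
If the last entry of $G_2^{-1}$ is nonzero, this brings $G_2^{-1}$ to $\diag(a,-1)$, and $a>1$ because $G_3$ is indefinite.
Otherwise it brings $G_2^{-1}$ to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
By \eqref{eq:J} and Lemma~\ref{lem:sing}, the curves $\Gamma_3$ and $\Gamma_2$ are the focal conics
\[
\frac{x^2}a+y^2=1,\quad\frac{x^2}{a-1}-z^2=1,\qquad\text{or}\qquad y^2=-2x,\quad z^2=2x+1,
\]
completed by $\infty$. Also $\Gamma_1\subset\{\infty\}$.

\emph{Type} (A). By \eqref{eq:J} we can write
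\[
G_2^{-1}=\begin{pmatrix}\delta&K\\K&\lambda\end{pmatrix},\quad
G_3^{-1}=\begin{pmatrix}-\delta&N\\N&-\lambda\end{pmatrix},\quad
K+N=-2,\quad K^2,N^2>\lambda\delta .
\]
Define $M$ by the focal relation. By \eqref{eq:focal},
\[
K^2-\lambda\delta=-2(K+M),\qquad N^2-\lambda\delta=-2(M+N),
\]
and hence also $M^2>\lambda\delta$. The equations of $\Gamma_3,\Gamma_2,\Gamma_1$ in Lemma~\ref{lem:sing} become
\begin{align*}
\lambda r^4-2Kr^2+\delta&=-2(K+M)\,y^2,\\
\lambda r^4+2Nr^2+\delta&=2(M+N)\,z^2,\\
\lambda r^4+2Kr^2+\delta&=2(N+K)\,y^2 .
\end{align*}
These are the three focal curves \eqref{eq:bq}.
If $\lambda\delta\ge0$, then $K,M,N$ are nonzero, and the focal relation prevents them from all having the same sign. There are four cases.
\begin{itemize}
\item $\lambda\delta<0$. A homothety and a rescaling of the equations give $\lambda=1$, $\delta=-1$. Each curve has one oval.
\item $\lambda\delta>0$. In the same way we get $\lambda=\delta=1$ and $|K|,|M|,|N|>1$. Exactly one of the pairs $(K,M)$, $(M,N)$, $(N,K)$ has signs $(-,+)$. So one curve is empty and the others have two ovals each.
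\item Exactly one of $\lambda,\delta$ is zero. The unit inversion exchanges them, so let $\lambda=0$.
Since $1/K+1/M+1/N=0$, there are numbers $e_i$ with
\[
e_1-e_3=\frac\delta{2K},\qquad e_3-e_2=\frac\delta{2M},\qquad e_2-e_1=\frac\delta{2N}.
\]
With $(x_1,x_2,x_3)=(x,y,z)$, the curves are the focal conics $x_i=0$, $\sum_{j\ne i}x_j^2/(e_j-e_i)=1$. One is an ellipse, one is a hyperbola and one has no finite real points.
\item $\lambda=\delta=0$. The equations are $Kx^2=My^2$, $Mz^2=Nx^2$, $Ny^2=Kz^2$. Exactly one gives two intersecting lines, and the others give only $0$ and $\infty$.
\end{itemize}
The parameters are the original values of $K$ and $\lambda\delta$ in the first two cases, and $K$ in the last two.

\emph{Uniqueness.} Let two systems of one type in canonical position have the same singular locus.
We may assume that $\Gamma_3$ is infinite, permuting the axes in type (A) if necessary.
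By the equations above, $\Gamma_3$ agrees with $\sing F\cap\{z=0\}$ up to finitely many points.
For a prescribed ratio $\theta_1:\theta_2$, the equation $y^2=-\theta^\top G_2\theta$ splits into linear ones and leaves at most four points.
So this ratio takes infinitely many values on $\Gamma_3$, and the singular locus determines $G_2$.
It then determines $G_3$ by \eqref{eq:J}, and $G_1=-G_2-G_3$.
By Witt's theorem, a triple of isometries of $V$ carries one null plane to the other. The systems are equivalent by \eqref{eq:equiv}.

\emph{Dimensions.} For all the parameter values allowed above, the form $G_1=-G_2-G_3$ takes a positive value.
In type (A) it equals $-G_2JG_3$, which has negative determinant.
For the parabolas it is $\diag(0,1)$, and in the remaining cases its first entry is $1/(a^2-a)$.
Hence each $G_i$ is the Gram matrix of two independent vectors of $V$. These vectors define a regular null plane, so all parameter values occur by Lemma~\ref{lem:exist}.

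Finally, up to a permutation of the families, an equivalence between systems in canonical position preserves each sphere of symmetry.
It then acts by \eqref{eq:R} with $RJR^\top=J$, and preserves the eigenvalues of $JG_2$.
These eigenvalues determine the parameters, so the dimensions are as stated.
\end{proof}

\begin{remark}
The canonical position cannot be dropped from the last sentence of Theorem~\ref{th:main2}.
Take the systems of type (A) with curves \eqref{eq:bq}, where $\lambda=\delta=1$ and $(K,M,N)$ is $(2,-5,-3)$ or $(5,7,-3)$.
The M\"obius transformation that exchanges $x$ with $(r^2-1)/2$ and fixes $y$, $z$, $r^2+1$ maps one singular locus onto the other.
Yet the systems are not equivalent: an equivalence would permute the coordinate planes, and so preserve the set of the numbers $K^2$, $M^2$, $N^2$ divided by $\lambda\delta$.
\end{remark}

\section{Conclusions}
\label{sec:concl}

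The distance formula identifies a non-spherical DC system with a regular null plane in $V^3$, and so with three binary quadratic forms $G_1,G_2,G_3$ whose sum is zero.
Two of the forms are indefinite, and the third decides the type:
\begin{itemize}
\item[(O)] it is positive semidefinite of rank one;
\item[(A)] it is indefinite;
\item[(B)] it is positive definite.
\end{itemize}
The same forms supply the equations of the singular curves.
The list of spherical systems and the table of degrees in \cite{MHK} are separate results, which were neither needed nor reproved here.
Lemma~\ref{lem:distance} holds for spherical systems as well, so it may also shorten their classification.

\end{document}
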